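\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sma}{\wedge}
\newcommand{\ti}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\ra}{\longrightarrow}
\newcommand{\id}{\textup{id}}
\newcommand{\Perf}{\textup{Perf}}
\newcommand{\End}{\textup{End}}
\newcommand{\map}{\textup{map}}
\newcommand{\res}{\textup{res}}
\DeclareMathOperator*{\colim}{colim}

\title{Exotic rational classes in the $K$-theory of a dual space}
\author{Claude}
\date{Autonomous unpublished manuscript}

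\begin{document}

\begin{abstract}
We show that the rational algebraic $K$-theory of the Spanier--Whitehead dual $DX$ of a simply connected finite complex is not a rational homotopy invariant of $X$, and that it can be arbitrarily large in every nonnegative degree. The new classes are built from spherical fibrations and are detected by residues on Lubin--Tate space with level structure. We also show that products of suspensions carry no such classes, and that the Koszul-dual Novikov conjecture fails for every connected finite complex that is not rationally acyclic.
\end{abstract}

\maketitle

\parskip 0ex
\tableofcontents
\parskip 2ex

\section{Introduction.}

When $X$ is simply connected, the rational homotopy groups of Waldhausen's $A(X) = K(\Sigma^\infty_+\Omega X)$ are given by $K_*(\Z)\otimes\Q$ and the cyclic homology of the rational chains on $\Omega X$ \cite{waldhausen,goodwillie}. In particular they depend only on the rational homotopy type of $X$.

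If $X$ is also finite, the ring spectrum $\Sigma^\infty_+\Omega X$ has a Koszul dual, the function spectrum
\[ DX = \Sph^{X_+} \]
\cite{bm_koszul}. Malkiewich \cite{malkiewich} asked how closely $K(DX)$ follows the behavior of $A(X)$, and the first test is whether it too is controlled by rational homotopy theory. Write $\ti K(DX)$ for the fiber of the restriction $K(DX)\to K(\Sph)$ to a basepoint, and use a superscript $\Q$ for rationalized homotopy groups. It is reasonable to expect that $\ti K^\Q_*(DX)$ simply vanishes. Smashing a connective ring spectrum with $H\Z$ does not change its rational $K$-theory, and d\'evissage shows that the integral cochains $H\Z\sma DX$ have the $K$-theory of $\Z$ \cite{agh,burklund_levy}. Our main theorem says that this expectation is wrong in every nonnegative degree.

\begin{thm}\label{thm:main}
For every $r\geq 0$ there is a simply connected finite complex $X$, with a $\Z[\frac12]$-homology equivalence $(S^2)^r\to X$, such that $\ti K^\Q_*(DX)$ contains an exterior algebra on $r$ generators of degree one. In particular
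\[ \dim \ti K^\Q_j(DX)\geq \binom rj \qquad \textup{for all } j\geq 0. \]
\end{thm}

The unit of this exterior algebra is a nonzero idempotent in $K_0^\Q(DX)$ of rank zero. On the other hand, the expectation is correct for $(S^2)^r$ itself.

\begin{thm}\label{thm:suspension}
Let $Y$ and $Z$ be finite complexes, with $Y$ connected. Then
\[ K(D(Y\times\Sigma Z))\ra K(DY) \]
is a rational equivalence. Hence $K^\Q_*(DX)\cong K_*^\Q(\Z)$ when $X$ is a finite product of suspensions of finite complexes.
\end{thm}

\begin{cor}
There is no $j\geq 0$ for which $K_j^\Q(DX)$ is a rational homotopy invariant of simply connected finite complexes $X$.
\end{cor}

The phenomenon occurs even when $\Sph\to DX$ is an equivalence away from $2$, and for quite familiar spaces.

\begin{thm}\label{thm:projective}
Fix $k\geq 2$ and $c\geq 1$, and let $P=\RP^N$ with $N$ even and sufficiently large.
\begin{enumerate}
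\item The dimension of $\ti K_j^\Q(D(P^k))$ is at least the coefficient of $t^j$ in
\[ (1+t)(1+2t)(1+4t)\cdots(1+2^{k-1}t). \]
\item For the $(c-1)$-connected complex $X=P^{\sma c}\times P^{\sma c}$ we have $\ti K_0^\Q(DX)\neq 0$.
\end{enumerate}
\end{thm}

The polynomial in (1) is the Poincar\'e polynomial of the arrangement of all hyperplanes in $\F_2^k$. This arrangement enters the proof as the tangent cone of a divisor on the Lubin--Tate space of height $k$ with full level $2$ structure. In (2), as soon as $c\geq 2$, the map $A(X)\to A(*)$ is a rational equivalence.

As far as we know, no element of infinite order in $\ti K_*(DX)$ was previously known for any connected $X$. The Dundas--Goodwillie--McCarthy theorem has been extended to some nonconnective rings, including $DS^1$, by Levy \cite{levy} and by Levy and Sosnilo \cite{levy_sosnilo}, who also give examples where it fails. Burklund and Levy have announced that after inverting $p$, the finite spectra of type at least $n\geq 1$ have the $K$-theory of $\F_p$ (see \cite[\S 1]{levy}). So over a point, rational $K$-theory does not distinguish the positive chromatic heights. Our classes show that it does carry chromatic information for families of finite spectra over a finite complex.

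The proof has two ideas. The first is that the spherical fibration of a \emph{decomposable} class in $\ti{KO}(X)$ is a perfect $DX$-module. It has finite order under smash product, so it defines an idempotent in $K^\Q_0(DX)$. When this idempotent vanishes on a circle bundle over $X$, we get a secondary class in $K_1^\Q(DX)$, in the manner of Reidemeister torsion. The second idea is that certain residues of the Hopkins--Kuhn--Ravenel character of a local system on $B(\Z/2)^k$ depend only on its restriction to one fixed finite subcomplex. The mechanism is the one behind the vanishing of Tate spectra for Morava $K$-theory \cite{greenlees_sadofsky}. We obtain only lower bounds in this way, and we do not estimate $N$.

Finally we return to the dual Novikov conjecture \cite[Question 1.2]{malkiewich}, which asks whether the coassembly map
\[ c\alpha: K(DX)\ra K(\Sph)^{X_+} \]
is rationally onto in nonnegative degrees. Malkiewich disproved this for the circle and left the simply connected case open. The full answer is a short consequence of d\'evissage, and it shows that coassembly kills all of the classes above.

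\begin{prop}\label{prop:coassembly}
For every connected finite complex $X$, the coassembly map vanishes on $\ti K_*^\Q(DX)$. It is rationally onto in nonnegative degrees if and only if $\ti H^*(X;\Q)=0$.
\end{prop}

Section \ref{sec:suspension} contains the proofs of Theorem \ref{thm:suspension} and Proposition \ref{prop:coassembly}. We construct the classes in section \ref{sec:classes}. Section \ref{sec:review} collects what we need about Lubin--Tate theory and defines the residue. In section \ref{sec:proof} we show that the residue is determined on a finite subcomplex, and deduce Theorems \ref{thm:main} and \ref{thm:projective}.

\section{Suspensions and the coassembly map.}\label{sec:suspension}

We work with $\infty$-categories. Ring spectra are $E_1$ and commutative ring spectra are $E_\infty$. Finite complexes are based. The functor $K$ is nonconnective $K$-theory, which preserves localization sequences and filtered colimits \cite{bgt}.

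For a ring spectrum $B$, let $\Perf_p(B)$ be the category of perfect modules $M$ with $M[\frac1p]=0$. It is generated by $B/p$, so it is the category of perfect modules over $B\sma\End(\Sph/p)$. There is a localization sequence
\begin{equation}\label{eq:localization}
\bigvee_p K(\Perf_p(B))\ra K(B)\ra K(H\Q\sma B).
\end{equation}
A coconnective ring spectrum whose $\pi_0$ is a field has the $K$-theory of that field \cite[Thm 1.1 and \S 3]{burklund_levy}, cf. \cite{agh}. So for a connected finite complex $X$ we have
\begin{equation}\label{eq:devissage}
K(H\Q\sma DX)\simeq K(\Q).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:coassembly}]
The map $K(\Sph)\to K(\Z)\to K(\Q)$ is injective on rational homotopy groups. Since $X$ is finite, so is $K(\Sph)^{X_+}\to K(\Q)^{X_+}$. By naturality of coassembly, the composite of this map with $c\alpha$ factors through $K(H\Q\sma DX)$, so it vanishes on $\ti K_*(DX)$ by \eqref{eq:devissage}. Hence the rational image of $c\alpha$ is the constant summand $K^\Q_*(\Sph)$. The complementary summand in degree $n$ is $\bigoplus_j \ti H^j(X;K^\Q_{n+j}(\Sph))$. As $K_{4i+1}^\Q(\Sph)\neq 0$ for all $i\geq1$ \cite{borel,waldhausen}, this vanishes for all $n\geq 0$ exactly when $\ti H^*(X;\Q)=0$.
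\end{proof}

By \eqref{eq:localization} and \eqref{eq:devissage}, all of $\ti K(DX)$ comes from the categories $\Perf_p(DX)$. For these we use the following form of a theorem of Weibel \cite{weibel}; see \cite{sosnilo} for a treatment in terms of localizing invariants. We include a proof.

\begin{lem}\label{lem:homotopy}
If $B$ is a ring spectrum with $B[\frac1p]=0$, then $K(B)\to K(B[t])$ is an equivalence after inverting $p$.
\end{lem}

\begin{proof}
The cofiber of this map is the suspension of the fiber of $K(B\sma DS^1)\to K(B)$ \cite{land_tamme}. So we take $z\in K_i(B\sma DS^1)$ with zero image in $K_i(B)$, and show that a power of $p$ kills it.

Identify $\mc T=\Perf(B\sma DS^1)$ with the thick subcategory generated by the constant system $B$ in local systems of $B$-modules on $S^1$. Its objects are the perfect $B$-modules with a monodromy $t$ such that $t-1$ is nilpotent. For $f\in\Z[t]$ let $N_f$ be the local system $\Sph[t^{\pm1}]/f$. Then $N_{t-1}$ is the constant system $\Sph$, and $N_{ff'}$ is an extension of $N_f$ and $N_{f'}$.

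Let $\phi_n:S^1\to S^1$ be the covering of degree $n$. The colimit of $B\sma DS^1$ along the iterates of $\phi_p^*$ is $B$, so $\phi_n^*z=0$ for some power $n$ of $p$. Since $t^n-1\equiv (t-1)^n$ mod $p$, the pushforward $\phi_{n!}$ preserves $\mc T$. Therefore the functor $\phi_{n!}\phi_n^*=-\sma N_{t^n-1}$ kills $z$.

The class $z$ is in the image of an exact functor $\iota:\mc T_0\to\mc T$, where $\mc T_0$ is a compact object among small idempotent complete stable categories \cite{bgt}. Such a $\mc T_0$ is a retract of a finite colimit of free categories on finite diagrams. So the endomorphism spectrum of $\iota$ is a retract of a finite limit of mapping spectra of $\mc T$, and $p^j\cdot\id_\iota=0$ for some $j$. The polynomials
\[ f=(t^n-1)^{p^j},\qquad f'=(t-1)^{np^j} \]
agree mod $p^j$. They therefore give homotopic self-maps of the functor $\iota\sma\Sph[t^{\pm1}]$, and $\iota\sma N_f\simeq\iota\sma N_{f'}$. By additivity,
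\[ np^j z=p^j\phi_{n!}\phi_n^*z=0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suspension}]
By \eqref{eq:localization} and \eqref{eq:devissage} it is enough to treat the augmentation $B\to B_0$, where $B_0=DY\sma\End(\Sph/p)$ and $B=B_0\sma D(\Sigma Z)$. As an augmented ring spectrum, $D(\Sigma Z)$ is a trivial square-zero extension $\Sph\vee M$ \cite[Thm 1.1]{malkiewich}, cf. \cite{lazarev}. Multiplying $M$ by $t$ defines a ring map $B\to B[t]$. It specializes to the identity at $t=1$ and to $B\to B_0\to B$ at $t=0$. By Lemma \ref{lem:homotopy} the two specializations agree on $K_*^\Q$, so $K^\Q_*(B)\cong K^\Q_*(B_0)$.
\end{proof}

\section{Construction of the classes.}\label{sec:classes}

Let $X$ be a connected finite complex. In the category of local systems of spectra on $X$, the constant sphere $\one$ is compact and has endomorphism ring $DX$. We call a local system \emph{unipotent} if it lies in the thick subcategory $\mc U(X)$ generated by $\one$. There is a symmetric monoidal equivalence $\mc U(X)\simeq\Perf(DX)$, compatible with pullback (cf. \cite{bm_koszul}).

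The functor $\Gamma F=\map(\one,F)\sma_{DX}\one$ preserves colimits and is the coreflection onto the localizing subcategory generated by $\one$. A local system $F$ with finite fiber is dualizable, hence compact. So it is unipotent if and only if it lies in this localizing subcategory \cite{neeman}, that is, if and only if $\Gamma F\to F$ is an equivalence.

\begin{lem}\label{lem:product}
Let $X_1$ and $X_2$ be connected finite complexes. A local system $F$ on $X_1\times X_2$ is unipotent if its restrictions to $X_1\times *$ and $*\times X_2$ are unipotent.
\end{lem}

\begin{proof}
Let $\Gamma_i$ apply $\Gamma$ in the $i$th variable. The map $\Gamma_1F\to F$ is an equivalence over the basepoint of $X_2$, hence everywhere. The same holds for $\Gamma_2$, so $F\simeq\Gamma_1\Gamma_2F$. The functor $\Gamma_1\Gamma_2$ preserves colimits and sends an external product $F_1\boxtimes F_2$ to $\Gamma F_1\boxtimes\Gamma F_2$. External products generate all local systems, so $\Gamma_1\Gamma_2$ takes values in the localizing subcategory generated by $\one$.
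\end{proof}

For a virtual vector bundle $U$, we write $S^U$ for the associated invertible local system.

\begin{lem}\label{lem:spheres}
Let $X$ be a connected finite complex.
\begin{enumerate}
\item If $H$ is a complex vector bundle on $X$, then $S^H$ is unipotent.
\item If $U=U_1U_2$ with $U_1,U_2\in\ti{KO}(X)$, then $S^U$ is unipotent.
\item If in addition $U_2$ is pulled back from the suspension of a finite complex, then $[S^U]=1$ in $K_0^\Q(DX)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $C$ be the cofiber of $\Gamma S^H\to S^H$. The system $MU\sma S^H$ is constant, so $MU\sma C=0$. Since $S^H$ is compact, the ring spectrum $\map(C,C)\simeq\map(S^H,C)$ has no $MU$-homology. It vanishes by the nilpotence theorem \cite{dhs}, so $C=0$.

For (2), $S^U$ is pulled back from the system $S^{U_1\boxtimes U_2}$ on $X\times X$. This is trivial on both axes, so Lemma \ref{lem:product} applies. In (3), $S^U$ is pulled back in the same way from a unipotent system on $X\times\Sigma Z$ that is trivial on $X\times *$. By Theorem \ref{thm:suspension}, the rational class of that system is $1$.
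\end{proof}

The space $BGL_1(\Sph)$ has finite homotopy groups, so a spherical fibration of dimension zero on $X$ has finite order under smash product. For $U=U_1U_2$ as above, choose an even $d>0$ with $S^{dU}\simeq\one$ and put
\begin{equation}\label{eq:idempotent}
e(U)=1-\frac1d\sum_{j=0}^{d-1}[S^U]^j\ \in\ \ti K_0^\Q(DX).
\end{equation}
This is an idempotent. It is independent of $d$ and commutes with pullback, and it is zero in case (3) of the lemma.

We turn to degree one. Let $E$ be a complex oriented commutative ring spectrum, and let $\mc F(W;E)$ be the category of local systems of perfect $E$-modules on a space $W$. Let $H$ be a complex line bundle on $W$, with circle bundle $\pi:S(H)\to W$. Let $\mc G(H;E)$ be the category of local systems of $E$-modules on $S(H)$ whose restriction to each fiber of $\pi$ is a compact object. It contains $\mc F(S(H);E)$ and is a module over it. Left Kan extension gives two functors
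\begin{equation}\label{eq:pushforward}
\pi_!:\mc U(S(H))\ra\mc U(W),\qquad \pi_!:\mc G(H;E)\ra\mc F(W;E).
\end{equation}
The first is defined when $W$ is a connected finite complex, because $\pi_!\one$ is the fiber of the zero section $\one\to S^H$ and so is unipotent. Both commute with pullback in $W$, and smashing with $E$ maps the first to the second.

In either case, let $\overline K$ be the cofiber of the map induced by $\pi_!$ on $K$-theory. By the projection formula it is a module over the $K$-theory of the target. Suppose that $e$ is an idempotent in $K_0^\Q$ of the target, and that $\pi^*e$ is zero in $K_0^\Q$ of $\mc U(S(H))$ or of $\mc F(S(H);E)$, respectively. Then $e$ annihilates the rational $K$-theory of the source, so
\begin{equation}\label{eq:iso}
e\cdot K_1^\Q\overset\cong\ra e\cdot\pi_1^\Q\overline K.
\end{equation}

We describe elements of $\pi_1$ as loops in the underlying infinite loop space. Recall that an object $F$ gives a point $[F]$ and an equivalence gives a path. A cofiber sequence $F'\to F\to F''$ gives a path from $[F]$ to $[F']+[F'']$. We write $\{a\}$ for the class of an automorphism $a$ of the unit object, and $\{a_1,\ldots,a_s\}$ for a product of such classes. Fix $m\geq1$, and fix a path $\gamma$ from $[S^{2m}]$ to $[S^0]$ in $K(\Sph)$.

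\begin{df}\label{df:loop}
Let $\theta:S^{mH}\simeq S^{2m}$ be an equivalence in the target category of \eqref{eq:pushforward}. In $\overline K$, the first term of each cofiber sequence
\begin{equation}\label{eq:gysin}
\pi_!\pi^*S^{jH}\ra S^{jH}\ra S^{(j+1)H},\qquad 0\leq j<m,
\end{equation}
has a canonical path to zero. So these sequences give a path from $[S^0]$ to $[S^{mH}]$. Following it by $\theta$ and $\gamma$ gives a loop, whose class we call $\lambda(\theta)\in\pi_1\overline K$.
\end{df}

This class commutes with pullback and with smashing with $E$. If $\theta$ is multiplied by a unit $a$, then $\lambda(\theta)$ changes by the image of $\{a\}$.

Now let $A=(\Z/2)^k$, with coordinate characters $\sigma_1,\ldots,\sigma_k$. We regard a character $\chi$ as a real line bundle on $BA$, and write $H_\chi=\chi\otimes\mathbb C$. Let
\[ \mc C\subset\mc F(BA;E) \]
be the thick subcategory generated by the permutation modules $E[A/A']$. It is closed under smash products and duals, and it contains $E\sma S^U$ for every virtual real representation $U$.

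For $\chi$ nontrivial, we lift the loop for $H_\chi$ to $K_1(\mc C)$. Here we take $\theta$ to be the $m$th power $\theta_E$ of the Thom isomorphism. There is a projection
\begin{equation}\label{eq:mobius}
S(H_\chi)=S(\chi)\times_{\pm1}S^1\ra S^1/\pm1,
\end{equation}
along which the M\"obius bundle pulls back to $\pi^*\chi$. Pulling back the universal cover instead gives a local system $G$ on $S(H_\chi)$ with fiber $E[\Z]$, and a cofiber sequence
\[ G\overset{1-t}\ra G\ra E. \]
Over a fiber of $\pi$ this cover consists of two lines, which $A$ permutes by $\chi$. So $G$ lies in $\mc G(H_\chi;E)$ and $\pi_!G\simeq E[A/\ker\chi]$. Smash the sequence with $\pi^*S^{jH_\chi}$ and cancel its first two terms. This gives a path from $[\pi^*S^{jH_\chi}]$ to zero in $K(\mc G(H_\chi;E))$, whose image under $\pi_!$ is a path in $K(\mc C)$. Using these paths for the first terms of \eqref{eq:gysin}, we obtain a class
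\[ \omega_\chi\in K_1(\mc C) \]
whose image in $\pi_1\overline K$ is $\lambda(\theta_E)$.

For even $N\geq 2$, put $Q_N=(\RP^N)^k\subset BA$.

\begin{prop}\label{prop:class}
Let $H$ be a complex line bundle on a connected finite complex $X$, with $S^{mH}\simeq S^{2m}$. Let $e\in K_0^\Q(DX)$ be an idempotent that pulls back to zero in $K_0^\Q(D(S(H)))$. Then there is a class $\ell\in e\cdot K_1^\Q(DX)$ with the following property. If $q:Q_N\to X$ is a map with $q^*H\cong H_\chi$ for a nontrivial $\chi$, then
\[ q^*\ell=q^*e\cdot\omega_\chi \qquad\textup{in } K_1^\Q(\mc F(Q_N;E)). \]
\end{prop}

\begin{proof}
Choose $\theta:S^{mH}\simeq S^{2m}$, and let $\ell$ correspond to $e\cdot\lambda(\theta)$ under \eqref{eq:iso}. Over $Q_N$, the equivalences $E\sma q^*\theta$ and $\theta_E$ differ by a unit $a\in E^0(Q_N)$ that is $\pm1$ at the basepoint. Since $N$ is even, the nilpotent ideal $\ti E^0(Q_N)$ is killed by a power of $2$. So $a$ has finite order. It follows that $q^*\ell$ and $q^*e\cdot\omega_\chi$ have the same image in $\pi_1^\Q\overline K$. The idempotent $q^*e$ vanishes on $S(q^*H)$, so they are equal by \eqref{eq:iso} for $\mc F(Q_N;E)$.
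\end{proof}

\section{Review of Lubin--Tate theory and residues.}\label{sec:review}

From now on $E$ is the Lubin--Tate spectrum of a formal group of height $k$ over $\F_2$, where $k$ is still the rank of $A$. It is a commutative ring spectrum \cite{goerss_hopkins}, with $\pi_*E=E_0[u^{\pm1}]$ for a regular local ring $E_0$ and a class $u$ of degree $2$.

Put $R=E^{hA}$, and write the Euler class of $H_\chi$ as $u^{-1}x_\chi$ with $x_\chi\in\pi_0R$. We abbreviate $x_{\sigma_i}$ to $x_i$. Let $\Lambda$ be the commutative ring spectrum obtained from $R$ by inverting $x_\chi$ for all nontrivial $\chi$. We use three standard facts.
\begin{itemize}
\item For each subgroup $A'\leq A$, the spectrum $E^{hA'}$ is a finite free $E$-module. The classes $x_i$ are nilpotent modulo the maximal ideal of $E_0$ \cite[\S 5]{hkr}.
\item The ring $\pi_0R[\frac12]$ is finite \'etale over $E_0[\frac12]$, and $\pi_0\Lambda$ is a direct factor of it. This factor classifies bases for the $2$-torsion of the formal group \cite[\S 6]{hkr}.
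\item We have $\pi_0\Lambda=\mc O[\frac12]$, where $\mc O$ is Drinfeld's ring of level $2$ structures. It is a regular local ring, finite and flat over $E_0$, with residue field $\F_2$ and regular parameters $x_1,\ldots,x_k$ \cite[Prop 4.3]{drinfeld}.
\end{itemize}

Consider the lax symmetric monoidal functor
\[ \Phi(F)=F^{hA}\sma_R\Lambda. \]
It kills $E[A/A']$ when $A'$ is proper, because some $x_\chi$ restricts to zero on $A'$. Checking on permutation modules, we see that it restricts to a symmetric monoidal functor $\mc C\to\Perf(\Lambda)$. For a representation $U$, the cofiber of $S^{U^A}\to S^U$ is built from orbits with proper isotropy. Hence for every virtual representation,
\begin{equation}\label{eq:mark}
\Phi[S^U]=(-1)^{\dim U^A}\ \in K_0(\Lambda).
\end{equation}
The functor $\Phi$ kills $\pi_!G$ and the first terms of \eqref{eq:gysin}. So $\Phi(\omega_\chi)$ is the loop formed by the equivalence $(u^{-1}x_\chi)^m:\Lambda\to\Sigma^{2m}\Lambda$ and the path $\gamma$. In other words
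\begin{equation}\label{eq:phi_omega}
\Phi(\omega_\chi)=m\{x_\chi\}+\nu,
\end{equation}
where $\nu\in K_1(\Lambda)$ is the loop formed by $u^{-m}$ and $\gamma$.

Let $V$ be the local ring of the exceptional divisor in the blowup of $\mc O$ at its maximal ideal:
\[ V=\mc O[x_2/x_1,\ldots,x_k/x_1]_{(x_1)}. \]
This is a discrete valuation ring. Its valuation $v$ satisfies $v(2)>0$, and $V[\frac12]$ is the fraction field of $\mc O$. Its residue field is the rational function field $\kappa=\F_2(y_2,\ldots,y_k)$, where $y_i$ is the residue of $x_i/x_1$; we also put $y_1=1$. If $\chi=\prod_{i\in I}\sigma_i$ is nontrivial, then $x_\chi$ is the formal sum of the $x_i$ with $i\in I$. So $x_\chi/x_1$ is a unit of $V$, with residue
\[ y_\chi=\sum_{i\in I}y_i. \]

\begin{lem}\label{lem:realize}
There is an $E$-algebra $E_V$ with $\pi_*E_V=V[u^{\pm1}]$. If we put $R_V=R\sma_EE_V$, then $R_V[\frac12]$ has a direct factor equivalent to $E_V[\frac12]$ under $E_V$, on which $R$ acts through a ring map
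\[ g:\Lambda\ra E_V[\tfrac12] \]
that induces the inclusion $\mc O[\frac12]\subset V[\frac12]$.
\end{lem}

\begin{proof}
The ring $V$ is regular and essentially of finite type over $E_0$, so it is the quotient of a local ring $E_0[t_1,\ldots,t_s]_{\mathfrak p}$ by a regular sequence. The corresponding localization of $E\sma\Sigma^\infty_+\mathbb N^s$ is an even commutative ring spectrum. The quotient of such a ring spectrum by a regular sequence admits an associative algebra structure \cite[\S 3]{angeltveit}. This gives $E_V$.

Now $\Lambda\sma_EE_V[\frac12]$ is a direct factor of $R_V[\frac12]$. It is even, and its $\pi_0$ is $\mc O\otimes_{E_0}V[\frac12]$, which is finite \'etale over the field $V[\frac12]$. The multiplication map to $V[\frac12]$ is therefore the localization at an idempotent. Inverting this idempotent gives the required factor.
\end{proof}

Next we recall a boundary map, due to Blumberg and Mandell for $KU$ \cite{bm_localization} and to Barwick and Lawson in general \cite{barwick_lawson}. Let $B$ be a ring spectrum with $\pi_*B=B_0[u^{\pm1}]$, where $B_0$ is commutative, regular, and of finite Krull dimension. Let $b$ be its connective cover. The kernel of the localization $\Perf(b)\to\Perf(B)$ has a bounded Postnikov $t$-structure, whose heart is the category of finitely generated $B_0$-modules. By the theorem of the heart \cite{barwick} we get maps
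\[ \partial_u:K_{j+1}(B)\ra K_j(B_0),\qquad j\geq0, \]
which vanish on the image of $K_{j+1}(b)$. They are natural for ring maps that are flat on $\pi_0$, since base change is then $t$-exact. When $B$ is commutative they are $K_*(b)$-linear. The cofiber of $u^m:\Sigma^{2m}b\to b$ has class $m[B_0]$, so $\partial_u\nu=\pm m$.

\begin{df}
For $j\geq1$, the \emph{residue} of $\alpha\in K_j(\mc C)$ is
\[ \res(\alpha)=\partial_V\,\partial_u\,g_*\bigl(\{2\}\cdot\Phi(\alpha)\bigr)\ \in K_{j-1}(\kappa), \]
where $\partial_V:K_j(V[\frac12])\to K_{j-1}(\kappa)$ is the boundary map of the valuation ring $V$.
\end{df}

Put $\omega=\omega_{\sigma_1}$ and $\delta_\chi=\omega_\chi-\omega$.

\begin{lem}\label{lem:residue}
For nontrivial characters $\chi_1,\ldots,\chi_s$ we have
\begin{align*}
\res(\delta_{\chi_1}\cdots\delta_{\chi_s})&=0 && (s\geq1),\\
\res(\omega\,\delta_{\chi_1}\cdots\delta_{\chi_s})&=\pm\, m^{s+1}v(2)\,\{y_{\chi_1},\ldots,y_{\chi_s}\} && (s\geq0).
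\end{align*}
\end{lem}

\begin{proof}
By naturality we may apply $\partial_u$ before $g_*$. By \eqref{eq:phi_omega} we have $\Phi(\delta_\chi)=m\{x_\chi/x_1\}$. This class lifts to the connective cover of $\Lambda$, and so do $\{2\}$ and $\{x_1\}$. The first formula follows. For the second, $\partial_u\Phi(\omega)=\pm m$, so by linearity $\partial_u$ gives
\[ \pm m^{s+1}\{2,\ x_{\chi_1}/x_1,\ \ldots,\ x_{\chi_s}/x_1\}. \]
Every entry but the first is a unit of $V$, so applying $\partial_V$ gives the stated symbol.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:projective}.}\label{sec:proof}

The functor $\Phi$ inverts Euler classes, and these are nilpotent on every finite subcomplex of $BA$. Nevertheless the residue is determined on one such subcomplex.

\begin{prop}\label{prop:finite_stage}
There is an integer $N_0$, depending only on $k$, with the following property. If $N\geq N_0$, $j\geq1$, and $\alpha\in K_j^\Q(\mc C)$ restricts to zero in $K_j^\Q(\mc F(Q_N;E))$, then $\res(\alpha)=0$ in $K^\Q_{j-1}(\kappa)$.
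\end{prop}

\begin{proof}
We first express the residue in terms of a single torsion module. For $F\in\mc C$, the $E$-module $F^{hA}$ is perfect. So we have a biexact pairing
\[ \mc C\times\Perf(R_V)\ra\Perf(E_V),\qquad \langle F,M\rangle=F^{hA}\sma_RM. \]
It restricts to the subcategories $\Perf_2$ and passes to the localizations away from $2$. Up to sign, it therefore commutes with the boundary maps $\partial$ of the two localization sequences.

Let $\eta\in K_1(R_V[\frac12])$ be the class of multiplication by $2$ on the direct factor of Lemma \ref{lem:realize}. Then $\langle\alpha,\eta\rangle=\pm g_*(\{2\}\cdot\Phi(\alpha))$. Choose an object $M\in\Perf_2(R_V)$ whose class is $\partial\eta$. We obtain
\begin{equation}\label{eq:pairing}
\langle\alpha,M\rangle=\pm\,\partial g_*\bigl(\{2\}\cdot\Phi(\alpha)\bigr)\qquad\textup{in } K_j^\Q(\Perf_2(E_V)).
\end{equation}

Next we show that the functor $\langle-,M\rangle$ factors through restriction to some $Q_{N_0}$. The ring $R$ is the endomorphism ring of the constant system $E$ on $BA$. So each $R$-module $M'$ gives a local system $\ti M'=E\sma_RM'$, and there are natural maps
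\begin{equation}\label{eq:norm}
F^{hA}\sma_RM'\ra(F\sma_E\ti M')^{hA}\longleftarrow(F\sma_E\ti M')_{hA},
\end{equation}
the second being the norm. Let $\mathbb T$ be the product of the unit circles in the representations $\sigma_i\otimes\mathbb C$. It is a finite free $A$-complex. By the Thom isomorphism, the local system attached to the Koszul quotient $M'/(x_1,\ldots,x_k)$ is $\ti M'\sma D\mathbb T$. This is built from finitely many shifts of the system induced from the fiber of $\ti M'$.

It follows that the norm in \eqref{eq:norm} is an equivalence for $M'/(x_1,\ldots,x_k)$. So is the first map. Indeed, for this module its target is a limit over the finite complex $\mathbb T/A$. So its source and target both preserve colimits in $M'$, and they agree when $M'=R$.

The map $E_0\to V$ is local, and the maximal ideal of $V$ is nilpotent mod $2$. Hence each $x_i$ is nilpotent in $\pi_0R_V/2$, and it acts nilpotently on the perfect $2$-power torsion module $M$. So $M$ lies in the thick subcategory generated by $M/(x_1,\ldots,x_k)$. This has two consequences. Both maps in \eqref{eq:norm} are equivalences for $M$. Also $\ti M$ is a compact object in the category of local systems of $2$-power torsion $E_V$-modules on $BA$, because its fiber $E\sma_RM$ lies in $\Perf_2(E_V)$.

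Over a connected space $W$, such local systems are the modules over the group ring $\End_{E_V}(E_V/2)[\Omega W]$. The space $BA$ is the colimit of the $Q_N$, and $\Perf$ commutes with filtered colimits of ring spectra. Therefore $\ti M$ is the left Kan extension of a compact system $M_0$ on some $Q_{N_0}$. The projection formula now gives a natural equivalence
\[ \langle F,M\rangle\simeq\colim_{Q_{N_0}}\,\bigl(F|_{Q_{N_0}}\sma_EM_0\bigr). \]
As $M_0$ is compact, the right side defines an exact functor on all of $\mc F(Q_{N_0};E)$, with values in $\Perf_2(E_V)$. This is the desired factorization.

Finally, suppose $\alpha$ restricts to zero on $Q_N$ with $N\geq N_0$. Then \eqref{eq:pairing} vanishes, so $g_*(\{2\}\cdot\Phi(\alpha))$ lifts to $K_{j+1}^\Q(E_V)$. By naturality its image under $\partial_u$ lifts to $K_j^\Q(V)$, and so is killed by $\partial_V$.
\end{proof}

Say that $\chi=\prod_{i\in I}\sigma_i$ has \emph{level} $\max I$. There are $2^{i-1}$ characters of level $i$. Call a monomial $\omega^a\delta_{\chi_1}\cdots\delta_{\chi_s}$ \emph{standard} if $a\in\{0,1\}$ and the levels of $\chi_1,\ldots,\chi_s$ are at least $2$ and strictly increasing. The empty monomial is allowed. The standard monomials are counted by the polynomial in Theorem \ref{thm:projective}.

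\begin{cor}\label{cor:independent}
Let $N\geq N_0$, and let $\epsilon\in K_0^\Q(\mc C)$ satisfy $\Phi(\epsilon)=1$. Then the products of $\epsilon$ with the standard monomials are linearly independent in $K_*^\Q(\mc F(Q_N;E))$.
\end{cor}

\begin{proof}
We first check that the corresponding symbols $\{y_{\chi_1},\ldots,y_{\chi_s}\}$ are linearly independent in $K_*^\Q(\kappa)$. Write $\kappa=\kappa'(y_k)$. For $\chi$ of level $k$ we have $y_\chi=y_k-c_\chi$, with distinct constants $c_\chi\in\kappa'$. Given a linear relation, the boundary map at $y_k=c_\chi$ shows that the coefficient of $\{y_\chi\}$ vanishes in $K^\Q_*(\kappa')$. The remaining terms lie in $K_*^\Q(\kappa')$, which injects into $K_*^\Q(\kappa)$. The claim follows by induction on $k$.

Now suppose that a homogeneous element $\epsilon(\alpha+\omega\beta)$ restricts to zero, where $\alpha$ and $\beta$ are combinations of standard monomials without $\omega$. Multiplying by $\epsilon$ does not change residues. So by Proposition \ref{prop:finite_stage} and Lemma \ref{lem:residue}, the coefficients of $\beta$ vanish. Then $\epsilon\omega\alpha$ restricts to zero, and the coefficients of $\alpha$ vanish for the same reason.
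\end{proof}

Our idempotents have the form required by this corollary. For a basis $b$ of the character group of $A$, consider the virtual representation
\[ U_b=\prod_{\chi\in b}(1-\chi). \]
On expanding the product, the trivial character appears exactly once. So $\Phi[S^{U_b}]=-1$ by \eqref{eq:mark}. Since $d$ is even, the expression \eqref{eq:idempotent} for $U_b$ defines an element $\epsilon_b\in K_0^\Q(\mc C)$ with $\Phi(\epsilon_b)=1$.

In both proofs below, $N\geq N_0$ is even and $P=\RP^N$. After choosing $X$, we choose $m$ so that $S^{mH}\simeq S^{2m}$ for each of the finitely many line bundles $H$ involved. This order of choices is allowed because $N_0$ does not depend on $m$.

\begin{proof}[Proof of Theorem \ref{thm:projective}]
For (1), take $X=Q_N=P^k$. Since $k\geq2$, each $U_b$ is a product of two reduced classes, so we may form the idempotent
\[ e=\prod_b e(U_b)\ \in\ti K_0^\Q(DX). \]
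Let $\chi$ be nontrivial and let $b$ be a basis containing it. By \eqref{eq:mobius}, on $S(H_\chi)$ the factor $1-\chi$ of $U_b$ is pulled back from a circle. So $e$ vanishes on $S(H_\chi)$ by Lemma \ref{lem:spheres}(3), and Proposition \ref{prop:class} gives a class $\ell_\chi\in e\cdot K_1^\Q(DX)$. The subalgebra of $\ti K_*^\Q(DX)$ generated by $e$ and the $\ell_\chi$ maps to $K^\Q_*(\mc F(Q_N;E))$. Its image contains the product of $\prod_b\epsilon_b$ with every standard monomial. Now apply Corollary \ref{cor:independent}.

For (2), take $k=2c$. The external product of $c$ copies of $1-\sigma$ is a class in $\ti{KO}(P^{\sma c})$. Let $U_1$ and $U_2$ be its pullbacks along the two projections of $X$. The quotient map $Q_N\to X$ pulls $U_1U_2$ back to $U_b$, where $b$ is the coordinate basis. By Corollary \ref{cor:independent} for the empty monomial, $e(U_1U_2)\neq0$.
\end{proof}

For the main theorem, we must kill the fundamental group of $Q_N$ while keeping the line bundles and the decomposition of $U_b$.

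\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=r+4$. Let $T=P/\RP^1$ and $Z=P\sma P$, both of which are simply connected. Define
\[ Y=(Z\times P^r)\cup_{*\times P^r}T^r,\qquad X=Y\times Z, \]
where the gluing is along the quotient map $P^r\to T^r$. By van Kampen's theorem, $X$ is simply connected. As $N$ is even, $Z$ is $\Z[\frac12]$-acyclic and $S^2=\RP^2/\RP^1\to T$ is a $\Z[\frac12]$-homology equivalence. Hence so is $(S^2)^r\to T^r\to X$. Let
\[ q:Q_N=P^r\times P^2\times P^2\ra P^r\times Z\times Z\ra X \]
be the evident map.

The map $H^2(T;\Z)\to H^2(P;\Z)$ is onto, so $\sigma\otimes\mathbb C$ is pulled back from a line bundle on $T$. Using the projection $X\to Y\to T^r$, we get line bundles $H_1,\ldots,H_r$ on $X$ with $q^*H_i\cong H_{\sigma_i}$.

Let $\zeta\in\ti{KO}(Z)$ be the external square of $1-\sigma$. Let $U_1$ be its pullback along the second projection $X\to Z$. Let $U_2$ be the pullback of
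\[ \zeta\boxtimes\prod_{i=1}^r(1-\sigma_i)\qquad\textup{along}\qquad X\ra Y/T^r=Z\sma(P^r)_+. \]
Then $q^*(U_1U_2)=U_b$ for the coordinate basis $b$. Put $e=e(U_1U_2)$.

We claim that $e$ vanishes on each $S(H_i)$. Let $W\to P^r$ be the circle bundle of $\sigma_i\otimes\mathbb C$. Collapsing the part of $S(H_i)$ over $T^r$ factors the map $S(H_i)\to Z\sma(P^r)_+$ through $Z\sma W_+$. By \eqref{eq:mobius}, on $W$ the class $\prod_j(1-\sigma_j)$ is pulled back from a reduced class on $S^1\sma(P^{r-1})_+$. So on $S(H_i)$, the class $U_2$ is pulled back from the suspension $Z\sma S^1\sma(P^{r-1})_+$. Lemma \ref{lem:spheres}(3) proves the claim.

Proposition \ref{prop:class} now provides classes $\ell_1,\ldots,\ell_r\in e\cdot K_1^\Q(DX)$. In $K_r^\Q(\mc F(Q_N;E))$ we have
\[ q^*(e\,\ell_1\cdots\ell_r)=\epsilon_b\,\omega_{\sigma_1}\cdots\omega_{\sigma_r}=\epsilon_b\,\omega\,\delta_{\sigma_2}\cdots\delta_{\sigma_r}, \]
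where the right side means $\epsilon_b$ if $r=0$. This is nonzero by Corollary \ref{cor:independent}. Every nonzero ideal of an exterior algebra contains the top class. So the exterior algebra with unit $e$ and generators $\ell_1,\ldots,\ell_r$ injects into $\ti K_*^\Q(DX)$.
\end{proof}

\begin{rmk}
A simply connected finite complex is a retract of a closed simply connected manifold, namely the double of a regular neighborhood in a large Euclidean space. So the exterior algebras of Theorem \ref{thm:main} also occur in $\ti K_*^\Q(DM)$ for closed simply connected manifolds $M$.
\end{rmk}

\end{document}
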